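\documentclass[12pt,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newcommand{\tp}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
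\newcommand{\z}{\mathfrak{z}}
\newcommand{\bo}{\mathfrak{b}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\title{Quantum conjugacy classes and the range of the method of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected complex reductive group with simply connected derived
subgroup and $\A_h(G)$ the reflection equation algebra of the standard quantum
group $\U_h(\g)$. We prove that every conjugacy class of $G$, semisimple or not,
has a $\U_h(\g)$-equivariant quantization as a quotient of $\A_h(G)$. If the
closure of the class is normal, the quotient can be chosen to be a flat
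deformation of the polynomial algebra on the closure. We then show that a point
of $G$ lifts to a character of $\A_h(G)$ if and only if the Poisson bracket
vanishes at that point. For $\A_h(G)$, this answers a question of Donin and
Mudrov. It follows that their method of quantum characters applies precisely to
the spherical classes, including the unipotent and mixed ones, in all types.
Every quantization of a spherical class has a character over that class, unique
up to gauge equivalence.
\end{abstract}

\section{Introduction.}
Let $G$ be a connected complex reductive group whose derived subgroup is simply
connected, for instance $GL(n,\C)$, and let $\g$ be its Lie algebra. The
reflection equation (RE) algebra $\A_h(G)$ is a deformation of the polynomial
algebra $\A(G)$, equivariant under the adjoint action of the standard quantum
group $\U_h(\g)$. Its Poisson bivector $\pi$ is tangent to the conjugacy classes.
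We study two problems: which classes can be quantized as quotients of $\A_h(G)$,
and which of those quotients come from one-dimensional representations.

The second problem goes back to Donin and Mudrov, \cite{DM1}. They observed that
a character of $\A_h(G)$ plays the role of a point: it defines a quantum orbit map
$\A_h(G)\to\U_h^*(\g)$, whose image is a candidate for the quantized orbit. Using
the list of numerical solutions to the RE, they quantized in this way several
families of orbits in $\End(\C^n)$. Among them are the symmetric conjugacy
classes of $GL(n,\C)$. The classical limit of a character is a zero of the
Poisson bracket, and Question~1 of \cite{DM1} asks whether every zero arises so.
For arbitrary Poisson manifolds the answer is negative, by an example of
Willwacher, \cite{Wi}.

Later work on quantum conjugacy classes has concentrated on the semisimple case.
Semisimple classes were quantized by means of highest weight modules in
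\cite{DM2,M1,M2,AsM,M3} and by means of dynamical twists in \cite{EE}.
Algethami and Mudrov, \cite{AM}, found characters of the quantum symmetric classes
of classical groups. On the other hand, characters of RE algebras are related to
coideal subalgebras, \cite{KS}. Universal solutions to the RE were attached to
quantum symmetric pairs by Balagovi\'c and Kolb, \cite{BK}, and to generalized
Satake diagrams in \cite{RV,AV}; see also \cite{AMS} for a recent example with the
twisted RE. These constructions involve some non-reductive stabilizers as well.
To our knowledge, however, it has not been determined which points of $G$ are
limits of characters, nor which non-semisimple classes admit flat quantization.
The classical side is understood completely. By a theorem of Lu, \cite{Lu}, which
builds on \cite{EL}, a class contains a zero of $\pi$ if and only if it is
spherical, that is, it has a dense orbit of a Borel subgroup.

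In this paper we solve both problems. Theorem \ref{all} states that \emph{every}
conjugacy class $C$ has a quantization. By this we mean a flat equivariant
quotient of $\A_h(G)$ whose classical limit is supported on $\overline C$ and
reduced along $C$. When $\overline C$ is normal, the limit can be taken to be
exactly $\A(\overline C)$. Theorem \ref{main}, the main result, states that
\emph{every} zero of $\pi$ lifts to a character. Moreover, the method of characters
quantizes a class if and only if that class is spherical, and each quantization of
a spherical class carries exactly one gauge class of characters over it.

We do not solve the RE directly. We first show that, near a point $s$ of the
maximal torus, $\A_h(G)$ is the completed product of a Weyl algebra and the
enveloping algebra of the centralizer of $s$. This is modeled on Losev's
decomposition theorem for W-algebras, \cite{Lo}; at $s=1$ it corresponds to the
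known linearization of the dual Poisson group, cf. \cite{EEM}. It allows us to
transfer Premet's multiplicity-free primitive ideals, \cite{P}, to $\A_h(G)$.
Flatness is checked by counting multiplicities, in the spirit of \cite{DM2,M1}.
Then we intersect a quantum spherical class with a quantum Bruhat cell, defined
through Demazure modules as in Joseph's theory of quantum function algebras,
\cite{J}. The intersection is flat because the classical one is transversal. It
turns out to be commutative, and therefore it has characters.

Section \ref{sPre} fixes the notation, recalls Lu's theorem, and contains two
lemmas on flatness. Section \ref{sCl} is devoted to quantization of arbitrary
classes. Characters are constructed and compared in Section \ref{sCh}, and the main
theorem is stated in Subsection \ref{ssMain}.

\section{Preliminaries.}
\label{sPre}
A $\C[[h]]$-module $M$ is called \emph{flat} if it is torsion free, $h$-adically
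complete, and separated. We write $M_0=M/hM$. A submodule $M'\subset M$ is
\emph{saturated} if $M'\cap hM=hM'$; in that case $M'_0\subset M_0$.

\subsection{The standard quantum group.}
Fix opposite Borel subgroups $B_\pm=TN_\pm$ of $G$, with Lie algebras
$\bo_\pm=\h+\n_\pm$. Let $W$ be the Weyl group and $\ell$ its length function. Fix a
non-degenerate invariant symmetric form on $\g$, normalized in the usual way on the
simple factors. Let $\{H_a\}$ be an orthonormal basis of $\h$, let $H_\la\in\h$ be dual
to $\la\in\h^*$, and choose root vectors with $(e_\al,e_{-\al})=1$. Put
$$
r=\sum_{\al>0}(e_\al\tp e_{-\al}-e_{-\al}\tp e_\al),\qquad
\omega=\sum_aH_a\tp H_a+\sum_{\al>0}(e_\al\tp e_{-\al}+e_{-\al}\tp e_\al).
$$
The Drinfeld--Jimbo algebra $\U_h(\g)$ is topologically generated by $\h$ and the
elements $E_i,F_i$. We denote its antipode by $\gm$ and put $q=e^h$,
$q_i=q^{(\al_i,\al_i)/2}$. The universal R-matrix is
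\begin{equation}
\label{R}
\Ru=q^{\sum_aH_a\tp H_a}\Bigl(1+\sum_i(q_i-q_i^{-1})E_i\tp F_i+\dots\Bigr)
=1+h(r+\omega)+O(h^2).
\end{equation}
The dots stand for terms in $\U_h(\n_+)\tp\U_h(\n_-)$ of weights $(\bt,-\bt)$,
where $\bt$ is a sum of at least two simple roots. We write $\Ru=\Ru_1\tp\Ru_2$ and
$\Ru^{-1}=\bar\Ru_1\tp\bar\Ru_2$, with summation understood.

We identify $\U_h(\g)$ with $\U(\g)[[h]]$ by an algebra isomorphism that is the
identity on $\h$ and modulo $h$. The coproduct then becomes
$\F^{-1}\Delta_0(\cdot)\F$, where $\Delta_0$ is the classical coproduct and
$\F\in1+h\,\U(\g)^{\tp2}[[h]]$; see \cite{CP}. Every finite dimensional
$G$-module $V$ gives a $\U_h(\g)$-module $V[[h]]$.

\subsection{The RE algebra on the group.}
Let $L_V\in\End(V)\tp\A(G)$ be the matrix of coefficients of $V$. The RE algebra
$\A_h=\A_h(G)$ is the space $\A(G)[[h]]$ with the multiplication and action
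\begin{equation}
\label{mult}
L_1RL_2=R\,L_{V\tp V'},\qquad y\tr L=\gm(y_{(1)})\,L\,y_{(2)},\quad y\in\U_h(\g).
\end{equation}
Here $L_1=L_V$, $L_2=L_{V'}$, and $R$ is the image of $\Ru$ in $\End(V\tp V')[[h]]$.
The matrix $L_{V\tp V'}$ refers to the tensor product of $\U_h(\g)$-modules, so it
equals $\F^{-1}(L_V\tp L_{V'})\F$ in terms of the classical product. It is an
associative $\U_h(\g)$-module algebra, \cite{Mj,DM3}, and
\begin{equation}
\label{re}
R_{21}L_1RL_2=L_2R_{21}L_1R.
\end{equation}
We shall use the following four properties of $\A_h$.

(a) Each coefficient of the multiplication, as a series in $h$, is a bidifferential
operator. Indeed, (\ref{mult}) gives
$L_1L_2=(1\tp\gm(\Ru_2))\,R\,L_{V\tp V'}\,(\Ru_1\tp1)$, and the right-hand side is
obtained from the classical product by left- and right-invariant operators. Similarly,
$\U_h(\g)$ acts by series of differential operators.

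(b) For a finite dimensional $G$-module $V$, every $\g$-map $V\to\A(G)$ lifts to a
$\U_h(\g)$-map $V[[h]]\to\A_h$. Indeed, the action preserves each Peter--Weyl
block, the center of $\g$ acts trivially, and finite dimensional representations of
$[\g,\g]$ are rigid.

(c) For every $V$ and every $a\in\A_h$, one has in $\End(V)\tp\A_h$
\begin{equation}
\label{exch}
L_V\cdot(\bar\Ru_1\tp\bar\Ru_2\tr a)=(\Ru_2\tp\Ru_1\tr a)\cdot L_V.
\end{equation}
When $a$ runs over the entries of $L_2$, the two brackets are $RL_2R^{-1}$ and
$R_{21}^{-1}L_2R_{21}$, so (\ref{exch}) is a restatement of (\ref{re}). In particular,
invariant elements are central. By (b), every function from $\A(G)^G$ lifts to a
central element of $\A_h$.

(d) Expansion of (\ref{re}) shows that the Poisson bracket
$\{a,b\}=h^{-1}[a,b]\bmod h$ is given by
\begin{equation}
\label{pi}
\pi=r^{\ad,\ad}+\omega^{r,l}-\omega^{l,r},
\end{equation}
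where $\xi^l(g)=g\xi$, $\xi^r(g)=\xi g$, and $\xi^{\ad}=\xi^l-\xi^r$ for $\xi\in\g$.

\begin{definition}
\label{defq}
A \emph{quantization} of a conjugacy class $C$ is a quotient $\A_h/\K$ by a
saturated invariant two-sided ideal such that the subscheme $Z\subset G$ defined by
$\K_0$ has support $\overline C$ and is reduced at the points of $C$. The quantization is
called \emph{reduced} if $Z$ is reduced, so that $\A_h/\K$ is a flat deformation of
$\A(\overline C)$.
\end{definition}
\noindent
Thus $Z$ coincides with $C$, as a scheme, away from the boundary
$\overline C\setminus C$. A semisimple class is closed, and for it this is the
usual definition.

A \emph{character} is a $\C[[h]]$-algebra homomorphism $\chi\colon\A_h\to\C[[h]]$.
Modulo $h$, it is evaluation at a point $x\in G$, and we say that $\chi$ \emph{lies
over} $x$. Since $\chi$ kills commutators, $\pi(x)=0$. Following \cite{DM1}, define
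$$
\varphi_\chi\colon\A_h\to\U_h^*(\g),\qquad \langle y,\varphi_\chi(a)\rangle=\chi(y\tr a).
$$
This is an equivariant homomorphism to the ($h$-adically completed) Hopf dual of
$\U_h(\g)$. It deforms the pull-back along $g\mapsto g^{-1}xg$, and we denote its image
by $\A_\chi$. The characters $\chi$ and $a\mapsto\chi(e^\eta\tr a)$, $\eta\in\h[[h]]$, are
called \emph{gauge equivalent}. Here the constant term of $\eta$ acts through $T$.

\subsection{Zeros of the Poisson bracket.}
The Bruhat cell $G_w=B_-wB_+$, $w\in W$, has codimension $\ell(w)$. It is
transversal to every conjugacy class $C$. Indeed, at $x\in C\cap G_w$ the sum of
the tangent spaces contains $\bo_-x$, and it contains $\xi x=(\xi x-x\xi)+x\xi$ for
all $\xi\in\bo_+$.

\begin{thm}[{\cite[Theorem 1.1, Corollary 1.3, and \S3.1]{Lu}}]
\label{Lu}
A conjugacy class $C$ contains a zero of $\pi$ if and only if it is spherical. In that
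case there is $w\in W$ with $w^2=1$ such that the set of zeros in $C$ is $C\cap G_w$.
This set is a single $T$-orbit, and
$$
\dim C-\ell(w)=\dim\ker(1+w)=\mathrm{rk}(1-w),
$$
where $w$ is regarded as an operator on $\h$.
\end{thm}
\noindent
In \cite{Lu} the group is semisimple. On each simple factor, (\ref{pi}) is a non-zero
multiple of the bivector used there, with $B_+$ and $B_-$ interchanged. The reductive
case follows because $\pi$ is tangent to the derived subgroup and invariant under central
translations.

\subsection{Localization and flatness.}
\label{ssLoc}
Let $\Oc_{G,x}$ be the local ring at $x\in G$, $\widehat\Oc_{G,x}$ its completion, and
$\m$ the maximal ideal of the latter. By (a), the module algebra structure of $\A_h$
extends to $\Oc_{G,x}[[h]]$ and to
$$
\B_x=\widehat\Oc_{G,x}[[h]].
$$
These two algebras and $\A_h$ are $h$-adically complete and Noetherian modulo $h$.
Hence they are Noetherian and their left ideals are $h$-adically closed.

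We give $\B_x$ the product of the $\m$-adic topologies. It is linearly compact, the
multiplication and the action are continuous, and $\A_h$ is dense. Left ideals are closed,
being finitely generated. Therefore a left ideal that is stable under right
multiplication by $\A_h$ is two-sided. Also, (\ref{exch}) holds for all $a\in\B_x$.
Consider a product of $n$ elements whose classical limits vanish at $x$. By (a), its
coefficient of $h^j$ lies in $\m^{n-c_j}$, where $c_j$ depends only on $j$. Thus
power series in finitely many such elements converge.

\begin{lemma}
\label{sat}
Let $\D\to\B$ be a homomorphism of $\C[[h]]$-algebras that are commutative modulo $h$,
and let $\I\subset\D$ be a saturated left ideal. If
$\mathrm{Tor}_1^{\D_0}(\B_0,\D_0/\I_0)=0$, then the left ideal $\B\I$ is saturated.
\end{lemma}
\begin{proof}
The map $\B\tp_\D\I\to\B$ has image $\B\I$. Modulo $h$ it is the map
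$\B_0\tp_{\D_0}\I_0\to\B_0$, which is injective by hypothesis. So an element whose
image is divisible by $h$ is itself divisible by $h$.
\end{proof}
In particular, let $\A_h/\K$ be a quantization of $C$ and $x\in C$. Localization and
completion are flat over $\A(G)$. Hence
$\Oc_{G,x}[[h]]/\Oc_{G,x}[[h]]\K$ is a flat $\U_h(\g)$-module with classical limit
$\Oc_{C,x}$, and $\B_x/\B_x\K$ is a flat algebra with classical limit $\widehat\Oc_{C,x}$.

\begin{lemma}
\label{count}
Let $\psi\colon\A_h\to M$ be a $\U_h(\g)$-map to a flat module, and let $Q$ be the
image of $\A(G)$ in $M_0$. Suppose that
$$
\dim\Hom_\g(V,M_0)\leq\dim\Hom_\g(V,Q)<\infty
$$
for every simple $G$-module $V$. Then the natural surjection $(\A_h/\ker\psi)_0\to Q$
is bijective.
\end{lemma}
\begin{proof}
The module $\Hom_{\U_h(\g)}(V[[h]],M)$ is flat, and its reduction modulo $h$ embeds in
$\Hom_\g(V,M_0)$. So it is free of rank at most $\dim\Hom_\g(V,Q)$.

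Put $M'=\A_h/\ker\psi\subset M$ and take $d$ linearly independent $\g$-maps $V\to M'_0$.
By complete reducibility and (b), they lift to $\U_h(\g)$-maps $V[[h]]\to M'$. The
lifts are independent over $\C[[h]]$, since $M'$ is torsion free. Thus
$d\leq\dim\Hom_\g(V,Q)$. The $G$-module $M_0'$ and its quotient $Q$ therefore have
the same finite multiplicities.
\end{proof}

\section{Quantization of conjugacy classes.}
\label{sCl}
In this section we fix $s\in T$. Its centralizer $G_s$ is reductive. It is connected by
Steinberg's theorem, because the derived subgroup of $G$ is simply connected. We write
$\l=\z\oplus\l'$ for its Lie algebra, where $\z$ is the center and $\l'=[\l,\l]$, and
put $2m=\dim\g-\dim\l$. We identify $\l^*$ with $\l$.

\subsection{The RE algebra near a semisimple point.}
Let $(\si_{ab})$ be the standard symplectic matrix of size $2m$. Denote by $\Pc$ the
$\C[h]$-algebra with generators $u_1,\dots,u_{2m}$ and $y_X$, linear in $X\in\l$, and
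relations
\begin{equation}
\label{P}
[u_a,u_b]=h\si_{ab},\qquad[u_a,y_X]=0,\qquad[y_X,y_Y]=h\,y_{[X,Y]}.
\end{equation}
It is the tensor product over $\C[h]$ of a Weyl algebra and the Rees algebra of
$\U(\l)$. We grade it by $\deg u_a=1$, $\deg y_X=\deg h=2$, and denote by
$\widehat\Pc$ its completion with respect to the degree.

\begin{propn}
\label{local}
There is an isomorphism of $\C[[h]]$-algebras $\widehat\Pc\simeq\B_s$.
\end{propn}
\begin{proof}
\emph{Step 1: the linear part of $\pi$.} In the left trivialization, (\ref{pi}) gives
$$
\pi(s)=2\sum_{\al>0}\bigl(1-\al(s)\bigr)(e_\al\tp e_{-\al}-e_{-\al}\tp e_\al).
$$
So $\pi(s)$ has rank $2m$, and its kernel $\l$ is the conormal space to the class of
$s$. Let $f,g$ vanish on that class and have differentials $X,Y\in\l$ at $s$. All
functions $\xi^{\ad}f$, $\xi^{\ad}g$ lie in $\m$, hence $r^{\ad,\ad}(f,g)\in\m^2$.
For an orthonormal basis $\{\xi_k\}$ of $\g$,
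$$
\omega^{r,l}-\omega^{l,r}=\tfrac12\sum_k\bigl((\xi_k^l+\xi_k^r)\tp\xi_k^{\ad}
-\xi_k^{\ad}\tp(\xi_k^l+\xi_k^r)\bigr).
$$
Therefore $\{f,g\}\equiv X^{\ad}g-Y^{\ad}f\bmod\m^2$, and the differential of this
function at $s$ is $2[X,Y]$. Thus the transverse Lie algebra of $\pi$ at $s$ is isomorphic to $\l$.

\emph{Step 2: the classical normal form.} By the formal version of Weinstein's
splitting theorem, \cite{We}, $\widehat\Oc_{G,s}=\Oc'[[u_1,\dots,u_{2m}]]$, where
$\{u_a,u_b\}=\si_{ab}$ and $\Oc'$ is the Poisson centralizer of the $u_a$. Here $\Oc'$
is a power series ring whose maximal ideal $\m'$ is a Poisson ideal. By Step 1,
$\m'/\m'^2\simeq\l$ as a Lie algebra. The extensions
$\m'/\m'^{n+1}\to\m'/\m'^{n}$, $n\geq2$, have finite dimensional abelian kernels. By Whitehead's
lemma, the embedding $\l'\to\m'/\m'^2$ lifts step by step to a Lie homomorphism
$X\mapsto y_X$ from $\l'$ to $\m'$.

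Functions from $\A(G)^G$ are Casimirs by (c), so they belong to $\Oc'$. The stabilizer
$W_s$ of $s$ is the Weyl group of $G_s$, and the map $T/W_s\to T/W$ is \'etale at $s$. Hence
the differentials at $s$ of functions from $\A(T)^W\simeq\A(G)^G$ span
$(\h^*)^{W_s}\simeq\z$. We thus obtain $\dim\z$ invariant functions in $\m'$ with
independent differentials. Their classes in $\m'/\m'^2\simeq\l$ are central, so they form a
basis of $\z$. We use these functions to define $y_X$ for $X\in\z$. Now
$\widehat\Oc_{G,s}=\C[[u,y]]$, and the coordinates satisfy the Poisson version of
(\ref{P}).

\emph{Step 3: quantization.} By (c), we can lift $y_X$, $X\in\z$, to central elements
of $\B_s$. The other coordinates define a linear map $j_0$ from the Lie algebra
$\mathfrak a=\C^{2m}\oplus\l'$, with $\C^{2m}$ abelian, to $\C[[u,y]]$. The operators
$\{j_0(X),\cdot\}$ make $\C[[u,y]]$ an $\mathfrak a$-module, in which $\C^{2m}$ acts by
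the partial derivatives in $u$. The formal Poincar\'e lemma and Whitehead's lemma give
$$
H^2(\mathfrak a,\C[[u,y]])=H^2(\l',\C[[y]])=\prod_nH^2(\l',S^n\l)=0.
$$
Extend $\si$ by zero to $\mathfrak a$. Suppose that a lift $j\colon\mathfrak a\to\B_s$ of
$j_0$ satisfies
$$
h^{-1}[j(X),j(Y)]=j([X,Y])+\si(X,Y)+h^nc(X,Y).
$$
Every lift does so with $n=1$. By the Jacobi identity, $c\bmod h$ is a 2-cocycle, hence the
coboundary of a 1-cochain $b$. Replacing $j$ by $j-h^nb$ raises $n$ by one. In the limit we
obtain elements of $\B_s$ that satisfy (\ref{P}). They define a homomorphism
$\widehat\Pc\to\B_s$, by Subsection \ref{ssLoc}. It is bijective modulo $h$ and both algebras
are flat, so it is bijective.
\end{proof}

\subsection{Invariance of ideals.}
The isomorphism just constructed takes no account of the quantum group action. This
causes no difficulty, for the following reason.
\begin{propn}
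\label{inv}
Every saturated two-sided ideal $\J\subset\B_s$ is $\U_h(\g)$-invariant.
\end{propn}
\begin{proof}
Let $v$ be a highest vector in the simple module of highest weight $\la$, and let $\xi$ be the
weight covector dual to $v$. The element $p=\langle\xi,Lv\rangle$ is invertible in $\B_s$,
since its classical limit takes the value $\la(s)\neq0$ at $s$. By (\ref{R}), the
$(\xi,v)$-entry of (\ref{exch}) reads
$$
p\,(q^{-H_\la}\tr a)=(q^{H_\la}\tr a)\,p,\qquad a\in\B_s.
$$
So $q^{2H_\la}$ acts as conjugation by $p$ and preserves $\J$. The same is true of its
logarithm $2hH_\la$, and of $H_\la$ because $\J$ is saturated. As dominant weights span
$\h^*$, the ideal is $\h$-invariant.

Now let $a\in\J$ and $(\la,\al_i)\neq0$. Then $E_iF_iv=\kappa v$ with
$\kappa\in\C[[h]]^\times$. In the $(\xi,F_iv)$- and $(\xi E_i,v)$-entries of
(\ref{exch}), the terms coming from the Cartan factor of $\Ru$ alone belong to $\J$.
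One more term remains in each entry, and we get
$$
(q_i-q_i^{-1})\kappa\;p\,\bigl(F_iq^{-H_{\la-\al_i}}\tr a\bigr)\in\J,\qquad
(q_i-q_i^{-1})\kappa\,\bigl(q^{H_{\la-\al_i}}E_i\tr a\bigr)\,p\in\J.
$$
The scalar $(q_i-q_i^{-1})\kappa$ is $h$ times a unit. Hence $\J$ is stable under $F_i$ and $E_i$.
\end{proof}

\subsection{From formal to algebraic subschemes.}
Let $\Sigma$ be the scheme-theoretic fiber of $G\to\mathrm{Spec}\,\A(G)^G$ through $s$, and
let $\Nc\subset\l$ be the nilpotent cone. Luna's slice theorem, \cite{Lun}, gives a $G$-isomorphism
\begin{equation}
\label{luna}
\Sigma\simeq G\times_{G_s}\Nc,\qquad s\mapsto[1,0].
\end{equation}
In particular, the conjugacy classes in $\Sigma$ are in bijection with the nilpotent orbits
in $\l$. They are finite in number and even dimensional, and all their closures contain
$s$. The $G_s$-module $\A(\Nc)$ has finite multiplicities, since its invariants are constants.

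\begin{lemma}
\label{alg}
Let $J\subset\widehat\Oc_{\Sigma,s}$ be a $\g$-invariant ideal. There is a closed
$G$-invariant subscheme $Z\subset\Sigma$ such that
$\widehat\Oc_{\Sigma,s}/J=\widehat\Oc_{Z,s}$. The map $\A(Z)\to\widehat\Oc_{Z,s}$ is
injective, and
$$
\dim\Hom_\g(V,\widehat\Oc_{Z,s})\leq\dim\Hom_\g(V,\A(Z))<\infty
$$
for every simple $G$-module $V$.
\end{lemma}
\begin{proof}
Let $J'$ be the image of $J$ in $\widehat\Oc_{\Nc,0}$. It is a closed $\l$-invariant ideal.
Since $G_s$ is connected, $J'$ is preserved by the $G_s$-isotypic projections. The isotypic
components of $\widehat\Oc_{\Nc,0}$ lie in $\A(\Nc)$, by finiteness of multiplicities.
Hence $J'\cap\A(\Nc)$ is dense in $J'$. This ideal defines a closed $G_s$-invariant subscheme
$\Nc'\subset\Nc$ with $\widehat\Oc_{\Nc',0}=\widehat\Oc_{\Nc,0}/J'$. Put
$Z=G\times_{G_s}\Nc'$.

The map $(X,n)\mapsto[e^X,n]$ identifies the formal neighborhood of the origin in
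$\l^\perp\times\Nc$ with that of $s$ in $\Sigma$. The formal subscheme defined by $J$ is
stable under the formal group of $G$. Thus a point $[e^X,n]$ with values in a local
Artinian algebra belongs to it if and only if $[1,n]$ does. This proves the first assertion.

The kernel of $\A(Z)\to\widehat\Oc_{Z,s}$ is an invariant ideal. Its support is closed,
invariant, and does not contain $s$, so it is empty. Finally, by Taylor's formula in $X$, a
$\g$-map $V\to\widehat\Oc_{Z,s}$ is determined by its restriction to $X=0$. This gives an
embedding
$$
\Hom_\g(V,\widehat\Oc_{Z,s})\subset\Hom_\l(V,\widehat\Oc_{\Nc',0})
=\Hom_{G_s}(V,\A(\Nc'))\simeq\Hom_G(V,\A(Z)),
$$
and these spaces are finite dimensional.
\end{proof}

\subsection{Quantizing an arbitrary class.}
We need the following result of Premet.
\begin{thm}[{\cite[Theorem A and the discussion following it]{P}}]
\label{premet}
Let $O$ be a nilpotent orbit in a complex simple Lie algebra $\mathfrak s$. There is a
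primitive ideal $I\subset\U(\mathfrak s)$ such that the scheme
$\mathrm{Spec}\bigl(S(\mathfrak s)/\gr\,I\bigr)$ has support $\overline O$ and has
multiplicity one, that is, it is reduced at its generic point.
\end{thm}

\begin{thm}
\label{all}
Every conjugacy class $C\subset G$ has a quantization. If $\overline C$ is normal, then $C$ has a
reduced quantization.
\end{thm}
\begin{proof}
Choose $s\in T$ such that $C\subset\Sigma$. Let $O$ be any nilpotent orbit in $\l$. Apply
Theorem \ref{premet} to each simple factor of $\l'$, and let $I\subset\U(\l)$ be generated by
the resulting ideals and by $\z$. The cone $Y=\mathrm{Spec}\,\gr(\U(\l)/I)$ is the product of
the cones of the factors. So it has support $\overline O$ and is generically reduced.
Primitive ideals have central characters, hence $\gr\,I$ contains all homogeneous invariants
of positive degree.

The tensor product of the Weyl algebra and the Rees algebra of $\U(\l)/I$ is a graded
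quotient of $\Pc$, free over $\C[h]$. Complete it and apply Proposition \ref{local}. We obtain
a saturated two-sided ideal $\J\subset\B_s$ such that
\begin{equation}
\label{JY}
\widehat\Oc_{G,s}/\J_0\simeq\widehat\Oc_{\C^{2m}\times Y,\,0}.
\end{equation}
By Proposition \ref{inv}, $\J$ is invariant, so $\J_0$ is $\g$-invariant. A function from
$\A(G)^G$ that vanishes at $s$ is a Casimir. It is therefore an $\l$-invariant series in $y$
without constant term, and it lies in $\J_0$. Thus Lemma \ref{alg} applies and gives a subscheme
$Z_O\subset\Sigma$ whose completed local ring at $s$ is (\ref{JY}). Put $\K=\A_h\cap\J$. This
is a saturated invariant two-sided ideal. Lemma \ref{count}, applied to $\A_h\to\B_s/\J$, shows
that $(\A_h/\K)_0=\A(Z_O)$.

Let us identify $Z_O$. The nilradical of the graded ring $\A(\C^{2m}\times Y)$ is prime, and it is
annihilated by an element outside it. Both properties pass to the completion (\ref{JY}),
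because the completion of a graded domain is a domain. By faithful flatness, $\Oc_{Z_O,s}$ has
a single minimal prime and is reduced at it. All irreducible components of $Z_O$ are
$G$-invariant, so they pass through $s$. Hence $Z_O$ is irreducible and generically reduced. Its
support is the closure of a class $C_O\subset\Sigma$, and it is reduced along $C_O$ by
invariance. So $\A_h/\K$ is a quantization of $C_O$.

Use the same isomorphism of Proposition \ref{local} for all $O$. Different orbits give ideals
$\J_0$ with different radicals, so the map $O\mapsto C_O$ is injective. By (\ref{luna}), it is
a map between finite sets of the same size. Hence $C=C_O$ for some $O$.

Suppose now that $\overline C$ is normal. Take a quantization $\A_h/\K$ of $C$ and a point $x\in C$,
and consider
$$
\psi\colon\A_h\to M=\Oc_{G,x}[[h]]/\Oc_{G,x}[[h]]\K.
$$
Its kernel is a saturated invariant two-sided ideal. We have $M_0=\Oc_{C,x}$, and the image of
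$\A(G)$ in $M_0$ is $\A(\overline C)$. Let $f$ lie in the image of a $\g$-map $V\to\Oc_{C,x}$. The
pull-back of $f$ to $G$ along the orbit map has the same Taylor series at $1$ as a matrix
coefficient of $V$ or $V^*$. So $f$ is regular on $C$. The boundary of $C$ has codimension at
least two, hence $f\in\A(\overline C)$ by normality. Multiplicities in $\A(\overline C)$ are
finite by (\ref{luna}). Lemma \ref{count} now gives $(\A_h/\ker\psi)_0=\A(\overline C)$.
\end{proof}

\section{Quantum characters and spherical classes.}
\label{sCh}
\subsection{Quantum Bruhat cells.}
\label{ssCell}
Fix $w\in W$. For a dominant weight $\la$, let $V_\la$ be the $\U_h(\g)$-module deforming the
simple $G$-module of highest weight $\la$. Let $v_\la$ and $v_{w\la}$ generate its weight spaces
of weights $\la$ and $w\la$, and let $\xi_{w\la}$ be the weight covector dual to $v_{w\la}$. The
rank of the Demazure module $V^w_\la=\U_h(\bo_-)v_{w\la}$ equals the dimension of its classical
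counterpart, as both are given by the Demazure character formula, \cite{Ka}. Hence $V^w_\la$ is a
direct summand of $V_\la$ over $\C[[h]]$, and it reduces to the classical Demazure module. Put
$$
\D=\bigoplus_\la\{\langle\xi,Lv_\la\rangle\mid\xi\in V_\la^*\},\qquad
\I=\bigoplus_\la\{\langle\xi,Lv_\la\rangle\mid\xi(V^w_\la)=0\},\qquad
c_\la=\langle\xi_{w\la},Lv_\la\rangle.
$$
The inclusions $\I\subset\D\subset\A_h$ are saturated. We have $\D_0=\A(G/N_+)$, and $\I_0$ is the
ideal of functions in $\D_0$ that vanish on $G_w$. The element $c_\la$ has weight $\la-w\la$,
and its classical limit vanishes nowhere on $G_w$.

\begin{lemma}
\label{cell}
\begin{enumerate}
\item $\D$ is a subalgebra of $\A_h$, and $\I$ is a left ideal of $\D$.
\item $\I\A_h\subset\A_h\I$.
\item If $w^2=1$, then $[c_\la,c_\mu]\in\A_h\I$ for all dominant $\la,\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi\in V_\la^*$, and let $\xi'\in V^*_\mu$ be supported on the weight space of weight $\nu$.
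Since $v_\la$ is a highest vector, (\ref{R}) and (\ref{mult}) give
$$
q^{(\la,\nu)}\langle\xi,Lv_\la\rangle\langle\xi',Lv_\mu\rangle
=\bigl\langle(\xi\tp\xi')R,\;L_{V_\la\tp V_\mu}(v_\la\tp v_\mu)\bigr\rangle.
$$
The vector $v_\la\tp v_\mu$ generates a direct summand $V_{\la+\mu}$, so the right-hand side
lies in $\D$. The submodule $V_\la\tp V^w_\mu$ is stable under $\U_h(\bo_-)$ and contains
$v_{w\la}\tp v_{w\mu}$, hence it contains $V^w_{\la+\mu}$. It is also stable under $R$. So if
$\xi'$ kills $V_\mu^w$, then $(\xi\tp\xi')R$ kills $V^w_{\la+\mu}$. This proves the first statement.

Applying (\ref{exch}) to $v_\mu$, we find for $\xi\in V_\mu^*$ and $a\in\A_h$
\begin{equation}
\label{exv}
\langle\xi,Lv_\mu\rangle\,(q^{-H_\mu}\tr a)=(\Ru_1\tr a)\,\langle\xi\Ru_2,Lv_\mu\rangle.
\end{equation}
The annihilator of $V_\mu^w$ is stable under $\Ru_2\in\U_h(\bo_-)$, which proves the second statement.

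Now take $\xi=\xi_{w\mu}$ and $a=c_\la$. The weights of $V^w_\mu$ are less than or equal to $w\mu$.
So every term in which $\Ru_2$ has non-zero weight belongs to $\A_h\I$, and
$$
c_\mu c_\la\equiv q^{(\mu+w\mu,\,\la-w\la)}c_\la c_\mu\mod\A_h\I.
$$
When $w^2=1$, the exponent is zero.
\end{proof}

\subsection{Existence of characters.}
In this subsection and the next, $C$ is a spherical class, $x\in C$ is a zero of $\pi$, and $w$ is
the involution from Theorem \ref{Lu}. Thus $x\in C\cap G_w$, and this transversal intersection is
smooth of dimension $d=\mathrm{rk}(1-w)$. Choose dominant weights $\la_1,\dots,\la_d$ such that the weights
$\la_j-w\la_j$ are linearly independent, and write $c_j=c_{\la_j}$. The classical limits of the $c_j$ do
not vanish at $x$ and have independent weights. So their differentials are independent on the
$T$-orbit of $x$. Therefore the functions $t_j=c_j-c_j(x)$, where $c_j(x)\in\C$ is the classical value,
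give local coordinates on $C\cap G_w$ at $x$.

\begin{propn}
\label{exist}
Every quantization $\A_h/\K$ of $C$ has a character lying over $x$.
\end{propn}
\begin{proof}
The algebra $\B=\B_x/\B_x\K$ is flat, and $\B_0=\widehat\Oc_{C,x}$. The variety $G/N_+$ is open in
$\mathrm{Spec}\,\D_0$, and $G_w/N_+$ is a smooth locally closed subvariety of codimension $\ell(w)$.
So near $xN_+$ the ideal $\I_0$ is generated by $\ell(w)$ functions with independent differentials.
By transversality, their differentials remain independent on $C$. They form a regular sequence both in
the local ring of $\D_0$ and in $\B_0$. The Koszul complex then gives
$\mathrm{Tor}_1^{\D_0}(\B_0,\D_0/\I_0)=0$.

By Lemma \ref{sat}, the left ideal $\B\I$ is saturated. By the second statement of Lemma \ref{cell}
and the density of $\A_h$, it is two-sided. Hence $\mathcal E=\B/\B\I$ is a flat algebra, and
$$
\mathcal E_0=\widehat\Oc_{C\cap G_w,\,x}=\C[[t_1,\dots,t_d]].
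$$
By the third statement of Lemma \ref{cell}, the images of the $t_j$ in $\mathcal E$ commute. They define a
homomorphism $\C[[h,t_1,\dots,t_d]]\to\mathcal E$. It is bijective modulo $h$, and therefore
bijective. Setting all $t_j$ to zero gives a character of $\mathcal E$. Its composition with
$\A_h/\K\to\mathcal E$ lies over $x$.
\end{proof}

\subsection{Uniqueness up to gauge equivalence.}
\begin{lemma}
\label{kill}
Every character $\chi$ of $\A_h$ lying over $x$ vanishes on $\I$.
\end{lemma}
\begin{proof}
Suppose that $\chi(\I)=h^k\C[[h]]$ for some $k$; then $k\geq1$. The map
$\theta(f)=h^{-k}\chi(f)\bmod h$ is a non-zero functional on $\I_0$, and
$\theta(gf)=g(x)\theta(f)$ for $g\in\D_0$. So $\theta$ is the derivative along a non-zero normal
vector to $G_w$ at $x$. Write $x=n\dot wb$, where $n\in N_-$, $b\in B_+$, and $\dot w$ represents $w$. The
normal vector is represented by $(\Ad_nY)x$, where
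$$
Y=\sum_{\bt>0,\;w^{-1}\bt<0}k_\bt e_\bt\neq0.
$$
Let $\mu$ be a regular dominant weight. The image of $\chi(L)v_\mu$ in $V_\mu/V_\mu^w$ is
$h^ku+O(h^{k+1})$, where $u$ is a non-zero multiple of the class of $nYv_{w\mu}$. Choose $\bt$ maximal
among the roots with $k_\bt\neq0$. The vector $e_\bt v_{w\mu}$ is non-zero because $\mu$ is regular, and its
weight does not occur in $V^w_\mu$. So $u\neq0$, and $w\mu+\bt$ is a maximal weight of $u$.

Apply $\chi$ to (\ref{exv}) with $a=c_\la$, and divide by the unit $\chi(c_\la)$. We see that
$\chi(L)v_\mu$ is an eigenvector, with eigenvalue $q^{-(\mu,\la-w\la)}$, of the element
$$
\chi(c_\la)^{-1}\chi(\Ru_1\tr c_\la)\,\Ru_2=1+h(H_{\la-w\la}+Y_-)+O(h^2)\in\U_h(\bo_-),
\qquad Y_-\in\n_-.
$$
Hence $(H_{\la-w\la}+Y_-)u=-(\mu,\la-w\la)u$. The component of weight $w\mu+\bt$ gives
$(\mu+w\mu+\bt,\la-w\la)=0$. Since $w^2=1$, this means that $(\bt,\la-w\la)=0$. As $\la$ is an arbitrary
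dominant weight, $w^{-1}\bt=\bt$. This contradicts $w^{-1}\bt<0$.
\end{proof}

\begin{propn}
\label{uniq}
Let $\A_h/\K$ be a quantization of $C$. Any two of its characters that lie over points of $C$ are
gauge equivalent.
\end{propn}
\begin{proof}
Gauge transformations preserve $\K$, because it is closed and $\h$-invariant. The zeros of $\pi$ in $C$
form one $T$-orbit, so we may assume that both characters $\chi,\chi'$ lie over $x$. The transformation with
$\eta\in h\h[[h]]$ multiplies $\chi(c_j)$ by $e^{(\la_j-w\la_j)(\eta)}$. So we may also assume that
$\chi(c_j)=\chi'(c_j)$ for all $j$.

Suppose that $\chi\equiv\chi'\bmod h^k$, where $k\geq1$. Then $h^{-k}(\chi-\chi')\bmod h$ is a tangent vector to
$G$ at $x$. It kills $\K_0$, and it kills $\I_0$ by Lemma \ref{kill}, so it is tangent to $C\cap G_w$. It also
kills the coordinates $t_j$, hence it is zero. By induction, $\chi=\chi'$.
\end{proof}

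\subsection{The range of the method of characters.}
\label{ssMain}
\begin{thm}
\label{main}
Let $G$ be a connected complex reductive group with simply connected derived subgroup.
\begin{enumerate}
\item There is a character of $\A_h(G)$ over a point $x\in G$ if and only if $\pi(x)=0$.
\item A conjugacy class $C$ has a quantization of the form $\A_\chi\subset\U_h^*(\g)$, with $\chi$
lying over a point of $C$, if and only if $C$ is spherical.
\item Let $C$ be spherical, and let $\A_h(G)/\K$ be any quantization of $C$. Its characters lying over
points of $C$ form exactly one gauge class. For each of them, $\A_\chi$ is a quantization of $C$. If
$\A_h(G)/\K$ is reduced, then $\varphi_\chi$ induces an isomorphism $\A_h(G)/\K\simeq\A_\chi$.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with the third statement. The characters in question form one gauge class by Propositions
\ref{exist} and \ref{uniq}. Let $\chi$ be one of them. The kernel $\K'$ of $\varphi_\chi$ is a saturated
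invariant two-sided ideal. It contains $\K$, because $\K$ is invariant and killed by $\chi$. Since $\varphi_\chi$
deforms the pull-back along the orbit map, $\K'_0$ vanishes on $C$. Thus $\K_0'$ lies between $\K_0$ and the ideal
of $\overline C$, and $\A_\chi=\A_h/\K'$ is a quantization of $C$. In the reduced case $\K'_0=\K_0$.
Then $\K'=\K+h\K'$, and $\K'=\K$ because $\K$ is closed.

A character over $x$ forces $\pi(x)=0$, and then the class of $x$ is spherical by Theorem \ref{Lu}. This
proves necessity in the first two statements. Conversely, a spherical class has a quantization by Theorem
\ref{all}. The second statement therefore follows from the third, and the first follows from Theorem \ref{Lu} and
Proposition \ref{exist}.
\end{proof}

\begin{corollary}
Let $C$ be a spherical class and $x\in C$ a zero of $\pi$.
\begin{enumerate}
\item For every finite dimensional representation $\rho\colon G\to GL(V)$, there is a matrix
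$A\in\End(V)[[h]]$ such that $A\equiv\rho(x)\bmod h$ and $R_{21}A_1RA_2=A_2R_{21}A_1R$.
\item If $\overline C$ is normal, then $\A(\overline C)$ has a flat equivariant deformation that is both a
quotient of $\A_h(G)$ and a subalgebra of $\U_h^*(\g)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first statement, take $A=\chi(L_V)$ with $\chi$ lying over $x$. For the second, apply Theorem \ref{main} to
the reduced quantization from Theorem \ref{all}.
\end{proof}

\begin{example}[General linear group]
Closures of conjugacy classes in $GL(n,\C)$ are normal, \cite{KP}. So Theorem \ref{all} deforms
$\A(\overline C)$ for every Jordan type. The spherical classes are those whose minimal polynomial has degree at most
two. This agrees with the invertible numerical RE matrices listed in \cite{DM1}.
\end{example}

\begin{example}[Exceptional groups]
The non-trivial spherical unipotent classes are $A_1$, $2A_1$, $3A_1$, $4A_1$ in type $E_8$, and $A_1$, $\tilde A_1$
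in type $G_2$, \cite{Pa}. By Theorem \ref{main}, each of them is quantized by a character. Each gives solutions to the
RE, in all finite dimensional representations, with a unipotent classical limit.
\end{example}

\section{Conclusion.}
For the standard quantum group, every conjugacy class can be quantized as a quotient of the RE algebra, and the vanishing of
the Poisson bracket is the only condition for a point of the group to be quantized. The proofs establish existence and do
not give formulas for the ideals or the characters. It would be interesting to compare these characters with the
universal K-matrices of \cite{BK,RV,AV}. We have not decided whether a class with non-normal closure always has a
\emph{reduced} quantization. Orbits of degenerate matrices, twisted conjugacy classes, and non-standard r-matrices are
also outside the scope of this paper.

\begin{thebibliography}{AMS}
\bibitem[AM]{AM} D. Algethami, A. Mudrov, \emph{Quantum symmetric conjugacy classes of non-exceptional groups},
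arXiv:2305.05063.
\bibitem[AMS]{AMS} D. Algethami, A. Mudrov, V. Stukopin, \emph{Electrical quantum groups}, arXiv:2611.02100.
\bibitem[AV]{AV} A. Appel, B. Vlaar, \emph{Universal K-matrices for quantum Kac-Moody algebras}, arXiv:2007.09218.
\bibitem[AsM]{AsM} T. Ashton, A. Mudrov, \emph{Quantization of borderline Levi conjugacy classes of orthogonal groups},
arXiv:1310.7891.
\bibitem[BK]{BK} M. Balagovi\'c, S. Kolb, \emph{Universal K-matrix for quantum symmetric pairs}, arXiv:1507.06276.
\bibitem[CP]{CP} V. Chari, A. Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.
\bibitem[DM1]{DM1} J. Donin, A. Mudrov, \emph{Method of quantum characters in equivariant quantization},
arXiv:math/0204298.
\bibitem[DM2]{DM2} J. Donin, A. Mudrov, \emph{Explicit equivariant quantization on (co)adjoint orbits of $GL(n,\C)$},
arXiv:math/0206049.
\bibitem[DM3]{DM3} J. Donin, A. Mudrov, \emph{Reflection equation, twist, and equivariant quantization},
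Israel J. Math. {\bf 136} (2003).
\bibitem[EE]{EE} B. Enriquez, P. Etingof, \emph{Quantization of classical dynamical r-matrices with nonabelian base},
Comm. Math. Phys. {\bf 254} (2005).
\bibitem[EEM]{EEM} B. Enriquez, P. Etingof, I. Marshall, \emph{Comparison of Poisson structures and Poisson-Lie dynamical
r-matrices}, Int. Math. Res. Not. (2005).
\bibitem[EL]{EL} S. Evens, J.-H. Lu, \emph{Poisson geometry of the Grothendieck resolution of a complex semisimple group},
arXiv:math/0610123.
\bibitem[J]{J} A. Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.
\bibitem[Ka]{Ka} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula},
Duke Math. J. {\bf 71} (1993).
\bibitem[KS]{KS} S. Kolb, J. Stokman, \emph{Reflection equation algebras, coideal subalgebras, and their centres},
Selecta Math. {\bf 15} (2009).
\bibitem[KP]{KP} H. Kraft, C. Procesi, \emph{Closures of conjugacy classes of matrices are normal},
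Invent. Math. {\bf 53} (1979).
\bibitem[Lo]{Lo} I. Losev, \emph{Finite dimensional representations of W-algebras}, arXiv:0807.1023.
\bibitem[Lu]{Lu} J.-H. Lu, \emph{On the $T$-leaves and the ranks of a Poisson structure on twisted conjugacy classes},
arXiv:1601.00051.
\bibitem[Lun]{Lun} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973).
\bibitem[Mj]{Mj} S. Majid, \emph{Foundations of quantum group theory}, Cambridge University Press, 1995.
\bibitem[M1]{M1} A. Mudrov, \emph{Quantum conjugacy classes of simple matrix groups}, arXiv:math/0412538.
\bibitem[M2]{M2} A. Mudrov, \emph{Non-Levi closed conjugacy classes of $SP_q(2n)$}, arXiv:1110.2630;
\emph{Non-Levi closed conjugacy classes of $SO_q(N)$}, arXiv:1112.2385.
\bibitem[M3]{M3} A. Mudrov, \emph{Vector bundles on quantum conjugacy classes}, arXiv:2201.04568.
\bibitem[Pa]{Pa} D. Panyushev, \emph{Complexity and nilpotent orbits}, Manuscripta Math. {\bf 83} (1994).
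\bibitem[P]{P} A. Premet, \emph{Multiplicity-free primitive ideals associated with rigid nilpotent orbits},
Transform. Groups {\bf 19} (2014), arXiv:1310.3346.
\bibitem[RV]{RV} V. Regelskis, B. Vlaar, \emph{Quasitriangular coideal subalgebras of $U_q(\g)$ in terms of generalized
Satake diagrams}, arXiv:1807.02388.
\bibitem[We]{We} A. Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. {\bf 18} (1983).
\bibitem[Wi]{Wi} T. Willwacher, \emph{A counterexample to the quantizability of modules}, Lett. Math. Phys. {\bf 81} (2007).
\end{thebibliography}
\end{document}
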